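\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\rmx}{\mathrm{x}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vz}{\vec{z}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vw}{\vec{\omega}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hall polynomials for extension bundles]
{Hall polynomials for extension bundles via inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

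\subjclass[2020]{16G20, 14H60, 17B37}
\keywords{Hall polynomial; weighted projective line; extension bundle;
zeta function.}

\begin{abstract}
This note concerns the Hall number attached to an extension bundle and two
line bundles on a weighted projective line with three weights. Chen, Deng
and Ruan determined it by combining Green's formula with identities of
Sz\'ant\'o and Sz\"oll\H{o}si. We give a short proof of their theorem that
needs neither. It consists of one inclusion--exclusion over the points of
the line, and it exhibits the Hall polynomials as the coefficients of
$(1-qt^2)/\big((1+t)^2(1-qt)\big)$.
\end{abstract}

\maketitle

\section{Introduction}

For objects $A,B,M$ of a finitary abelian category, the Hall number
$$F_{AB}^M=\big|\{X\subseteq M\mid X\cong B,\ M/X\cong A\}\big|$$
is a structure constant of the Hall algebra. Through the work of Ringel
\cite{Rin1} and Green \cite{Gr}, these numbers became a tool in the study
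of quantum groups. They often depend polynomially on the size $q$ of the
ground field. Ringel \cite{Rin2} computed the resulting Hall polynomials for
indecomposable representations of Dynkin quivers, and existence results in
tame type can be found in \cite{Hub,DR}.

For indecomposable preprojective representations of a tame quiver with
defects $-1$, $-1$ and $-2$, Sz\'ant\'o and Sz\"oll\H{o}si
\cite[Thm.~7.1]{SS} found the Hall polynomials
\begin{equation}\label{def-f}
f_n(q)=\sum_{i=1}^n(-1)^{i-1}(2i-1)q^{n+1-i}+(-1)^n(n+1),\qquad n\geq0.
\end{equation}
Thus $f_0=1$, and one puts $f_n=0$ for $n<0$. Chen, Deng and Ruan \cite{CDR}
extended this result to all weighted projective lines with three weights,
whether domestic, tubular or wild. Their main theorem \cite[Thm.~4.3]{CDR}
asserts that if $E$ is an extension bundle and $L_1,L_2$ are line bundles
with $[L_1]+[L_2]=[E]$ in the Grothendieck group, then
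$$F_{L_2L_1}^E=f_{\langle L_1,L_2\rangle}(q),$$
where $\langle-,-\rangle$ is the Euler form. They use it to obtain further
Hall polynomials involving torsion sheaves, and to recover the formulas for
tame quivers.

The proof in \cite{CDR} applies Green's formula twice, in order to write the
Hall number as a difference of two sums of orders of automorphism groups of
torsion sheaves. The sums are identified by listing the possible pairs
$(L_1,L_2)$, and are then evaluated by quoting \cite[Prop.~6.1]{SS}.

In this note we prove the same theorem by counting morphisms $L_1\to E$
directly. A nonzero morphism has cokernel $L_2$ exactly when it vanishes at
no point. The morphisms vanishing at given points form a space $\Hom(M,E)$
for a line bundle $M$. Since $E$ has no self-extensions, the Euler form
gives the dimension of this space: an exceptional point imposes one linear
condition and an ordinary point of degree $d$ imposes $2d$, until the space
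is zero. Inclusion--exclusion then shows that $F_{L_2L_1}^E$ is the
coefficient of $t^{\langle L_1,L_2\rangle}$ in
$$\frac{Z(t)}{(1+t)^3Z(t^2)},\qquad\text{where }\ Z(t)=\frac1{(1-t)(1-qt)}$$
is the zeta function of $\mathbb{P}^1$. No Hall algebra identity,
automorphism count for torsion sheaves or list of pairs $(L_1,L_2)$ is
needed.

Passing from subsheaves to subbundles by dividing by a zeta function is a
classical idea from the theory of Eisenstein series over function fields;
see Harder \cite{Har} and Kapranov \cite[\S4]{Kap}. On the unweighted line,
Baumann and Kassel \cite{BK} computed the corresponding Hall numbers by
counting coprime pairs of binary forms. Our contribution is to observe that
this kind of count applies to extension bundles, and that it yields
\eqref{def-f} with almost no calculation.

Section 2 fixes the notation and determines the dimension of $\Hom(M,E)$.
The theorem is proved in Section 3.

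\section{Preliminaries and a dimension formula}

\subsection{Weighted projective lines}

Fix $\bfk=\mathbb{F}_q$ and integers $p_1,p_2,p_3\geq2$. Let $\bbL$ be the
abelian group generated by $\vx_1,\vx_2,\vx_3$ subject to
$p_1\vx_1=p_2\vx_2=p_3\vx_3=:\vc$, and put $\vw=\vc-\vx_1-\vx_2-\vx_3$.
The weighted projective line $\X$ has the $\bbL$-graded coordinate algebra
$$S=\bfk[\rmx_1,\rmx_2,\rmx_3]/(\rmx_3^{p_3}-\rmx_2^{p_2}+\rmx_1^{p_1}),
\qquad\deg\rmx_i=\vx_i.$$
Write $u=\rmx_1^{p_1}$ and $v=\rmx_2^{p_2}$. If $\vy=\sum_il_i\vx_i+l\vc$ is
in normal form, meaning that $0\leq l_i<p_i$, then
\begin{equation}\label{components}
S_{\vy}=\rmx_1^{l_1}\rmx_2^{l_2}\rmx_3^{l_3}\cdot\bfk[u,v]_l,
\end{equation}
where $\bfk[u,v]_l$ is the space of binary forms of degree $l$.
Consequently, up to scalars, every nonzero homogeneous element of $S$ is
uniquely a product of \emph{primes}. These are the \emph{exceptional} primes
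$\rmx_1,\rmx_2,\rmx_3$ and the \emph{ordinary} primes, namely the
irreducible forms in $\bfk[u,v]$ other than $u$, $v$ and $v-u$. We always
take primes up to scalars, so that they correspond to the closed points of
$\X$.

We use only the following basic facts about the category $\coh\X$ of
coherent sheaves. They are due to Geigle and Lenzing \cite{GL}; for finite
ground fields see also \cite{Sch,DR}.
\begin{itemize}
\item[(a)] The category $\coh\X$ is abelian and hereditary, with finite
dimensional $\Hom$ and $\Ext^1$ spaces, and $\Ext^1(X,Y)$ is dual to
$\Hom(Y,X(\vw))$. The Euler form
$\langle X,Y\rangle=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$ is bilinear on the
Grothendieck group $K_0(\X)$.
\item[(b)] The rank is additive, and the torsion sheaves are those of rank
zero. The vector bundles are the sheaves without nonzero torsion subsheaves.
Every sheaf has a largest torsion subsheaf, and the quotient by it is a
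vector bundle.
\item[(c)] The line bundles, that is, the vector bundles of rank one, are
the shifts $\co(\vy)$ of the structure sheaf. A line bundle $M$ is
determined up to isomorphism by its class $[M]\in K_0(\X)$. Moreover,
$\Hom(M,M(\vy))=S_{\vy}$, with composition given by multiplication.
\end{itemize}
By (b), \emph{a nonzero morphism from a line bundle to a vector bundle is
injective}: its image has rank one, so its kernel is torsion and hence zero.

For $\vy=\sum_il_i\vx_i+l\vc$ with arbitrary integer coefficients, set
$$\chi(\vy)=1+l+\sum_{i=1}^3\lfloor l_i/p_i\rfloor.$$
This depends only on $\vy$, and $\chi(\vw-\vy)=-\chi(\vy)$. Therefore
\eqref{components}, (a) and (c) give, for every line bundle $M$,
\begin{equation}\label{line}
\begin{aligned}
\dim\Hom(M,M(\vy))&=\max\{\chi(\vy),0\},\\
\dim\Ext^1(M,M(\vy))&=\max\{-\chi(\vy),0\}.
\end{aligned}
\end{equation}
In particular, $\langle M,M(\vy)\rangle=\chi(\vy)$.

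\subsection{Extension bundles}

Let $L$ be a line bundle and $\vx=\sum_il_i\vx_i$ with $0\leq l_i\leq p_i-2$.
Since $\chi(\vw-\vx)=-\chi(\vx)=-1$, the space $\Ext^1(L(\vx),L(\vw))$ is
one-dimensional. The middle term of a non-split sequence
\begin{equation}\label{extension}
0\lra L(\vw)\lra E\lra L(\vx)\lra0
\end{equation}
is the \emph{extension bundle} $E=E_L\langle\vx\rangle$ of Kussin, Lenzing
and Meltzer \cite{KLM}. Part (1) of the next lemma is contained in
\cite[Thm.~4.2]{KLM}, and part (2) is a standard consequence of it. We
include both proofs.

\begin{lemma}\label{hom}
Let $E=E_L\langle\vx\rangle$ be an extension bundle. Then
\begin{itemize}
\item[(1)] $\langle E,E\rangle=1$ and $\Ext^1(E,E)=0$;
\item[(2)] $\dim\Hom(M,E)=\max\{\langle M,E\rangle,0\}$ for every line
bundle $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $A=L(\vw)$ and $B=L(\vx)$. As $\vx-\vw=\sum_i(l_i+1)\vx_i-\vc$ is in
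normal form, $\langle A,B\rangle=0$. Together with $\langle B,A\rangle=-1$
and $\langle A,A\rangle=\langle B,B\rangle=1$, this gives
$\langle E,E\rangle=1$.

By \eqref{line}, the spaces $\Ext^1(A,A)$, $\Ext^1(A,B)$ and $\Ext^1(B,B)$
vanish. The first two give $\Ext^1(A,E)=0$. In the exact sequence
$$\End(B)\lra\Ext^1(B,A)\lra\Ext^1(B,E)\lra\Ext^1(B,B)=0,$$
the first map is onto, because \eqref{extension} does not split and
$\Ext^1(B,A)\cong\bfk$. Hence $\Ext^1(B,E)=0$ as well, and so
$\Ext^1(E,E)=0$.

(2) If $\Hom(M,E)=0$, then $\langle M,E\rangle\leq0$. Otherwise $M$ embeds in
$E$. By heredity, $\Ext^1(M,E)$ is then a quotient of $\Ext^1(E,E)=0$, so
$\dim\Hom(M,E)=\langle M,E\rangle$.
\end{proof}

\section{Hall polynomials for extension bundles and line bundles}

In this section $E$ is an extension bundle, $L_1$ and $L_2$ are line bundles
with $[L_1]+[L_2]=[E]$, and $n=\langle L_1,L_2\rangle$.

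\subsection{Morphisms vanishing at given points}

We first attach to a morphism $L_1\to E$ an element of $S$ that records its
zeros.

\begin{lemma}\label{zeros}
For each nonzero $\varphi:L_1\to E$ there is a nonzero homogeneous element
$g_\varphi\in S$ with the following properties.
\begin{itemize}
\item[(1)] $\Coker\varphi\cong L_2$ if and only if no prime divides
$g_\varphi$.
\item[(2)] An element $0\neq h\in S_{\vz}$ divides $g_\varphi$ if and only if
$\varphi=\psi h$ for some $\psi:L_1(\vz)\to E$. Such a $\psi$ is unique.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M\subseteq E$ be the preimage of the largest torsion subsheaf of
$\Coker\varphi$. Then $M$ is a line bundle and $E/M$ is a vector bundle.
Identify $M$ with a shift of $L_1$, and let $g_\varphi\in S$ be the element
giving $\varphi:L_1\to M$.

(1) The sheaf $\Coker\varphi$ has class $[L_2]$. By (c), it is isomorphic to
$L_2$ if and only if it has no torsion. This means that
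$g_\varphi:L_1\to M$ is an isomorphism, that is, $g_\varphi$ is a scalar.

(2) If $h$ divides $g_\varphi$, then $\varphi$ factors through $h$.
Conversely, let $\varphi=\psi h$. The composite of $\psi$ with $E\to E/M$
kills the image of $h$, so it is not injective and is therefore zero. Thus
$\psi$ maps into $M$, and $h$ divides $g_\varphi$. The difference of two
choices of $\psi$ also kills the image of $h$, so it is zero for the same
reason.
\end{proof}

Put $w(\pi)=1$ for an exceptional prime $\pi$, and $w(\pi)=2d$ for an
ordinary prime $\pi$ of degree $d\vc$. For a finite set $D$ of primes, let
$$w(D)=\sum_{\pi\in D}w(\pi),\qquad
L_D=L_1\Big(\sum_{\pi\in D}\deg\pi\Big).$$

\begin{lemma}\label{dimension}
For every finite set $D$ of primes,
$$\dim\Hom(L_D,E)=\max\{n+1-w(D),0\}.$$
\end{lemma}

\begin{proof}
Write $L_2=L_1(\vy)$ with $\vy=\sum_im_i\vx_i+m\vc$ in normal form, and let
$r$ be the number of nonzero $m_i$. Then $n=\chi(\vy)=1+m$ and
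$\chi(-\vy)=1-m-r$. By Lemma \ref{hom}(1),
$$1=\langle E,E\rangle=2+\chi(\vy)+\chi(-\vy)=4-r,$$
so $m_i\geq1$ for all $i$.

Now $L_D=L_1(\vz)$ with $\vz=\sum_{i\in J}\vx_i+d\vc$, where $J$ indexes the
exceptional primes in $D$ and $d\vc$ is the total degree of the ordinary
ones. Hence
$$\langle L_D,E\rangle=\chi(-\vz)+\chi(\vy-\vz)=(1-|J|-d)+(n-d)=n+1-w(D),$$
and Lemma \ref{hom}(2) applies.
\end{proof}

\subsection{The Hall polynomial}

Let $N_d=1+q+\dots+q^d$ for $d\geq0$, and $N_d=0$ for $d<0$. Then $N_d$ is
the number of lines in a $\bfk$-vector space of dimension $\max\{d+1,0\}$,
and in particular in $\bfk[u,v]_d$. Unique factorization in $\bfk[u,v]$ gives
the Euler product
\begin{equation}\label{zeta}
Z(t):=\sum_{d\geq0}N_dt^d=\frac1{(1-t)(1-qt)}=\prod_g\frac1{1-t^{d(g)}},
\end{equation}
where $g$ runs over the irreducible binary forms up to scalars and $d(g)$ is
the degree of $g$ in $u,v$.

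\begin{theorem}[{\cite[Thm.~4.3]{CDR}}]\label{main}
Let $\X$ be a weighted projective line of type $(p_1,p_2,p_3)$ over
$\mathbb{F}_q$. For every extension bundle $E$ and all line bundles
$L_1,L_2$ on $\X$ with $[L_1]+[L_2]=[E]$, we have
$$F_{L_2L_1}^E=f_{\langle L_1,L_2\rangle}(q).$$
\end{theorem}

\begin{proof}
Since $\End(L_1)=\bfk$, the subsheaves of $E$ isomorphic to $L_1$ correspond
to the lines $\bfk\varphi$ in $\Hom(L_1,E)$. By Lemma \ref{zeros}(1),
$F_{L_2L_1}^E$ counts the lines for which no prime divides $g_\varphi$.

Let $D$ be a finite set of primes. Apply Lemma \ref{zeros}(2) with $h$ the
product of the primes in $D$. It shows that the lines for which every prime
in $D$ divides $g_\varphi$ correspond bijectively to the lines in
$\Hom(L_D,E)$. By Lemma \ref{dimension}, there are $N_{n-w(D)}$ of them.
Inclusion--exclusion gives
$$F_{L_2L_1}^E=\sum_D(-1)^{|D|}N_{n-w(D)},$$
where only the finitely many $D$ with $w(D)\leq n$ contribute. For every
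integer $n$, the right-hand side is the coefficient of $t^n$ in the power
series
$$\Phi(t)=Z(t)\prod_{\pi\text{ prime}}\big(1-t^{w(\pi)}\big).$$

The ordinary primes are all the irreducible binary forms except three linear
ones. By \eqref{zeta}, they contribute $(1-t^2)^{-3}Z(t^2)^{-1}$ to the
product, while the exceptional primes contribute $(1-t)^3$. Therefore
$$\Phi(t)=\frac{Z(t)}{(1+t)^3Z(t^2)}=\frac{1-qt^2}{(1+t)^2(1-qt)}
=\frac{1-t}{(1+t)^2}\cdot\frac{qt}{1-qt}+\frac1{(1+t)^2}.$$
Expanding the three fractions on the right, we get
$$\Phi(t)=\Big(\sum_{i\geq1}(-1)^{i-1}(2i-1)t^{i-1}\Big)
\Big(\sum_{j\geq1}q^jt^j\Big)+\sum_{j\geq0}(-1)^j(j+1)t^j.$$
The coefficient of $t^n$ is zero for $n<0$, and is the expression
\eqref{def-f} for $n\geq0$.
\end{proof}

\begin{remark}
\upshape
The same proof gives the formula for every rank two bundle $E$ with
$\End(E)=\bfk$ and $\Ext^1(E,E)=0$ on a weighted projective line with any
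number of weights. Indeed, \eqref{line} still holds, with $\vw$ the dualizing
element, and Lemma \ref{hom}(1) is now the hypothesis. The equation $1=4-r$
in the proof of Lemma \ref{dimension} shows that exactly three of the $m_i$
are nonzero. That lemma remains true if we put $w(\rmx_i)=2$ whenever
$m_i=0$. This is the value of $w$ on an ordinary prime of degree $\vc$, so
$\Phi(t)$ is unchanged.
\end{remark}

\end{document}
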